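\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\per}{\operatorname{per}}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{Shortest $(A+B)$-path packing via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirai and Namba proved that the shortest perfect $(A+B)$-path packing problem, which contains the shortest two disjoint paths problem, has a randomized algorithm with running time $n^{O(|A|+|B|)}$ on $n$-node graphs. Their proof goes through Gallai's reduction to matchings and a recursive elimination procedure for hafnians modulo $2^k$. We give a short self-contained proof of their theorem in which only ordinary determinants are computed. It consists of the isolation lemma and two identities, each proved by expanding one product. The first identity expresses a permanent modulo $2^k$ by $n^{O(k)}$ determinants, and replaces the whole elimination procedure. The second cancels all paths between $A$ and $B$, directly in the input graph.

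\vspace{6mm}
\noindent\textbf{Keywords:}\hspace{2mm} shortest disjoint paths, determinant, permanent modulo $2^k$, randomized algorithm
\end{abstract}

\section{Introduction}
In {\em the shortest perfect $(A+B)$-path packing problem}, the input is an undirected graph $G=(V,E)$ with disjoint terminal sets $A,B\subseteq V$, each of even size. For $T\subseteq V$, a path whose ends are two different nodes of $T$ is called a {\em $T$-path}. Put $\tau:=(|A|+|B|)/2$. A {\em perfect $(A+B)$-path packing} consists of $\tau$ node-disjoint paths, each an $A$-path or a $B$-path. The task is to find one that is {\em shortest}, that is, has the fewest edges in total. The case $|A|=|B|=2$ is the shortest two disjoint paths problem, which Bj\"orklund and Husfeldt~\cite{twopaths} solved in randomized polynomial time. Hirai and Namba~\cite{hn} showed that the general problem is NP-hard, and that it is tractable when the number of terminals is fixed.

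\begin{theo}[\cite{hn}]\label{theo:main}
For some polynomial $f$, the shortest perfect $(A+B)$-path packing problem has a randomized algorithm with running time $O(f(|V|)^{|A|+|B|})$.
\end{theo}

Their proof turns packings into perfect matchings of a doubled graph by Gallai's construction, and cancels the unwanted packings by a case analysis on the parities of path lengths. It then evaluates a hafnian modulo $2^{\tau+1}$. This last step needs two Laplace-type expansions, pivoting on truncated polynomials, correction terms for each row operation, and a recursion on both the order of the matrix and the modulus.

In this paper, we prove Theorem~\ref{theo:main} without any of these steps. The main observation is that the binomial theorem removes the sign from a determinant. A permutation with inversion set $I$ has sign $(-1)^{|I|}$, and
\[
(-1)^{|I|}=(1-2)^{|I|}=\sum_{J\subseteq I}(-2)^{|J|}.
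\]
Modulo $2^k$, only the sets $J$ of fewer than $k$ inversions matter, and the signed sum over the permutations containing a given $J$ is again a determinant. We apply this to submatrices of the adjacency matrix of $G$, and obtain a closed formula for the polynomial from which the optimum is read off. The running time is $|V|^{2(|A|+|B|)+O(1)}$. The only algorithmic fact we assume is that Gaussian elimination over $\mathbb{Q}$ takes polynomial time.

\paragraph{Related work}
We keep the plan of Bj\"orklund--Husfeldt~\cite{twopaths}, also followed in~\cite{hn}: cancel the unwanted path systems in a generating polynomial, compute modulo a power of two, and use the isolation lemma of Mulmuley--Vazirani--Vazirani~\cite{mvv}. Our signed sum of permanents extends the three permanents of~\cite{twopaths}. Its sign $(-1)^{|X\cap A|}$ is taken from a later paper of Bj\"orklund--Husfeldt~\cite{cubic}, where it is applied to pairs of perfect matchings to treat cubic planar graphs.

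The closest earlier proof is that of Chakraborty--Datta~\cite{cd}, who also use permanents in place of hafnians. They obtain a parallel algorithm and allow a prescribed number of paths between $A$ and $B$. Their proof inverts a system of linear equations among permanents, and calls existing algorithms to evaluate these modulo a power of two. Zhao--Xiao~\cite{zx} recently gave a deterministic algorithm for shortest disjoint paths between any fixed number $\tau$ of prescribed pairs. It rests on the vital linkage theorem, and the exponent of its running time is $2^{O(\tau^2)}$, so it does not yield the bound of Theorem~\ref{theo:main}.

Valiant~\cite{valiant} computed integer permanents modulo $2^k$ by recursive elimination. His method underlies the algorithms for polynomial entries in~\cite{twopaths,hn}, and the parallel algorithms of Braverman--Kulkarni--Roy~\cite{bkr} and Datta--Jaiswal~\cite{dj}. For integer entries, Bj\"orklund--Husfeldt--Lyckberg~\cite{bhl} gave a faster method based on Ryser's formula. We know of no earlier statement of our expansion (Theorem~\ref{theo:per}). A relative of its case $k=2$ appears in Pant--Singh~\cite{ps}, who work in characteristic two and detect perfect matchings of a given sign through Pfaffians with the ends of one or two edges deleted.

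\paragraph{Organization}
Section~\ref{sec:algo} contains the complete proof of Theorem~\ref{theo:main}. Section~\ref{sec:related}, which that proof does not use, treats edge lengths and shows that the same expansion works for hafnians.

\section{Algorithm}\label{sec:algo}
We first reduce permanents modulo $2^k$ to determinants, and then reduce the packing problem to such permanents. Congruences between polynomials in $\mathbb{Z}[x]$ are meant coefficientwise.

\subsection{Computing Permanent Modulo $2^k$}
The {\em permanent} of an $r\times r$ matrix $M$ is
\[
\per M:=\sum_{\pi}\prod_{i=1}^{r}M_{i,\pi(i)},
\]
where $\pi$ runs over the permutations of $\{1,\dots,r\}$. The empty matrix has permanent $1$. We call a position $(i,j)$ of $M$ a {\em cell}. An {\em inversion} is a pair of cells $\{(i,j),(i',j')\}$ with $i<i'$ and $j>j'$. There are $\binom{r}{2}^2$ inversions. For a set $J$ of inversions, define a matrix $M^J$ from $M$ as follows: for every cell $(i,j)$ occurring in $J$, replace by zero all entries of row $i$ outside column $j$.

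\begin{theo}\label{theo:per}
Every square matrix $M$ over $\mathbb{Z}[x]$ satisfies
\[
\per M=\sum_{J}(-2)^{|J|}\det M^J,
\]
where $J$ runs over all sets of inversions. In particular, modulo $2^k$ the sum may be restricted to $|J|<k$.
\end{theo}

\begin{proof}
For a permutation $\pi$, let $I(\pi)$ be the set of inversions both of whose cells have the form $(i,\pi(i))$. The sign of $\pi$ is $(-1)^{|I(\pi)|}$. If $J\subseteq I(\pi)$, then no entry $(i,\pi(i))$ is replaced in $M^J$. Otherwise some cell $(i,j)$ occurring in $J$ has $j\neq\pi(i)$, and the entry $(i,\pi(i))$ of $M^J$ is zero. Hence
\[
\sum_{J}(-2)^{|J|}\det M^J
=\sum_{\pi}\Biggl[(-1)^{|I(\pi)|}\sum_{J\subseteq I(\pi)}(-2)^{|J|}\Biggr]\prod_{i}M_{i,\pi(i)}.
\]
The bracket equals $(-1)^{|I(\pi)|}(1-2)^{|I(\pi)|}=1$.
\end{proof}

\subsection{Perfect $(A+B)$-Path Packing via Determinants}
Let $n:=|V|$, $m:=|E|$ and $T:=A\cup B$. We may assume that $G$ is simple and that $m,\tau\geq 1$. Give each edge $e$ a positive integer weight $w(e)$, to be chosen later. For a set $\cP$ of disjoint paths, $w(\cP)$ is the total weight of its edges.

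\paragraph{Matrix $S$ and polynomial $F_G$.}
Define the $V\times V$ matrix $S$ by
\[
S_{uv}:=\begin{cases}
x^{w(uv)}&\text{if } uv\in E,\\
1&\text{if } u=v,\\
0&\text{otherwise}.
\end{cases}
\]
For $X\subseteq T$ with $|X|=\tau$, let $S(X)$ be the square matrix obtained from $S$ by deleting the columns in $X$ and the rows in $T\setminus X$. Put
\[
F_G:=\sum_{X\subseteq T,\ |X|=\tau}(-1)^{|X\cap A|}\per S(X).
\]

\begin{lem}\label{lem:sieve}
We have
\[
F_G=(-1)^{|A|/2}\,2^{\tau}\sum_{\cP}x^{w(\cP)}g_{\cP}(x),
\]
where the sum is over the perfect $(A+B)$-path packings of $G$, and each $g_{\cP}\in\mathbb{Z}[x]$ has constant term $1$.
\end{lem}

\begin{proof}
For any set $\cP$ of $\tau$ disjoint $T$-paths, let $g_{\cP}$ be the permanent of the principal submatrix of $S$ on the nodes not covered by $\cP$. At $x=0$ the matrix $S$ is the identity, so $g_{\cP}(0)=1$.

A nonzero term of $\per S(X)$ comes from a bijection $\pi$ from the rows to the columns such that each $\pi(v)$ is $v$ or a neighbor of $v$. Draw the arcs $v\to\pi(v)$. A node of $X$ has one outgoing arc and no incoming arc, a node of $T\setminus X$ has the reverse, and every other node has one of each. So $\pi$ consists of $\tau$ disjoint paths of $G$ from $X$ to $T\setminus X$ and a permutation of the remaining nodes. Conversely, any such paths and permutation form a bijection from the rows to the columns. Therefore
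\[
\per S(X)=\sum_{\cP}x^{w(\cP)}g_{\cP},
\]
where $\cP$ runs over the sets of $\tau$ disjoint $T$-paths each having exactly one end in $X$.

Now fix a set $\cP$ of $\tau$ disjoint $T$-paths, and let $s_i,t_i$ be the ends of its $i$th path. It appears in $\per S(X)$ exactly when $X$ picks one node from each pair $\{s_i,t_i\}$. Put $\varepsilon:=-1$ on $A$ and $\varepsilon:=1$ on $B$, so that $(-1)^{|X\cap A|}=\prod_{v\in X}\varepsilon(v)$. Summing over these $X$, we see that $\cP$ contributes to $F_G$ the polynomial
\[
x^{w(\cP)}g_{\cP}\prod_{i=1}^{\tau}\bigl(\varepsilon(s_i)+\varepsilon(t_i)\bigr).
\]
The $i$th factor is $-2$ for an $A$-path, $2$ for a $B$-path, and $0$ for a path between $A$ and $B$. Thus only the perfect $(A+B)$-path packings remain, and each of them has $|A|/2$ $A$-paths.
\end{proof}

By Theorem~\ref{theo:per} with $k=\tau+1$,
\begin{equation}\label{eq:formula}
F_G\equiv\sum_{X\subseteq T,\ |X|=\tau}\ \ \sum_{|J|\leq\tau}(-1)^{|X\cap A|}(-2)^{|J|}\det S(X)^J \pmod{2^{\tau+1}}.
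\end{equation}
There are at most $4^{\tau}$ sets $X$ and at most $\bigl(1+\binom{n}{2}^2\bigr)^{\tau}\leq(n^4/4)^{\tau}$ sets $J$. So \eqref{eq:formula} contains at most $n^{4\tau}$ determinants.

\paragraph{Unique Optimal Solution Case.}
Suppose that exactly one perfect $(A+B)$-path packing $\cP^*$ has minimum weight. Then the following procedure returns its edge set.
\begin{enumerate}
\item Compute $F_G$, and $F_{G-e}$ for every $e\in E$, modulo $2^{\tau+1}$ by \eqref{eq:formula}.
\item If $F_G\equiv0$, report that there is no packing. Otherwise let $d$ be the least degree of a nonzero term of $F_G$ modulo $2^{\tau+1}$.
\item Return the edges $e$ for which the coefficient of $x^d$ in $F_{G-e}$ is zero modulo $2^{\tau+1}$.
\end{enumerate}
Indeed, by Lemma~\ref{lem:sieve} the lowest term of $F_G$ is $\pm2^{\tau}x^{w(\cP^*)}$. It is nonzero modulo $2^{\tau+1}$, so $d=w(\cP^*)$. If $\cP^*$ avoids $e$, then $F_{G-e}$ has the same lowest term. If $\cP^*$ uses $e$, then every packing in $G-e$ has weight greater than $d$, and $x^d$ does not occur in $F_{G-e}$.

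\paragraph{General Case.}
As in~\cite{twopaths,hn}, random weights make the optimum unique. We include the standard proof of the isolation lemma.

\begin{lem}[\cite{mvv}]\label{lem:iso}
Let $\mathcal{F}$ be a nonempty family of subsets of an $m$-element set $E$. Choose $\rho(e)\in\{1,\dots,2m\}$ uniformly and independently for $e\in E$. With probability at least $1/2$, exactly one $Y\in\mathcal{F}$ minimizes $\rho(Y):=\sum_{e\in Y}\rho(e)$.
\end{lem}

\begin{proof}
If there are two minimizers, then some $e$ lies in just one of them, and so
\[
\rho(e)=\min_{Y\in\mathcal{F}:\,e\notin Y}\rho(Y)-\min_{Y\in\mathcal{F}:\,e\in Y}\rho(Y\setminus\{e\}).
\]
The right-hand side does not depend on $\rho(e)$. Hence, for each of the $m$ elements $e$, this happens with probability at most $1/(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Choose $\rho$ as in Lemma~\ref{lem:iso}, and run the above procedure with $w(e):=2mn+\rho(e)$. If there is no perfect $(A+B)$-path packing, then $F_G=0$ and the answer is correct. Otherwise, identify each packing with its edge set, and let $\mathcal{F}$ be the family of shortest packings. Every packing $\cP$ has fewer than $n$ edges, so $\rho(\cP)<2mn$. Hence the packings minimizing $w$ are exactly the members of $\mathcal{F}$ minimizing $\rho$. With probability at least $1/2$ there is only one, and the procedure returns it. If we make $t$ independent runs and keep the shortest output that is a valid packing, the error probability is at most $2^{-t}$.

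One run evaluates at most $(m+1)n^{4\tau}$ determinants of order at most $n$. Their entries are zeros and powers $x^a$ with $a\leq 2m(n+1)$, so each determinant has degree at most $D:=2mn(n+1)$. We compute it exactly by evaluating at $x=0,1,\dots,D$ and interpolating. Both steps are Gaussian elimination on integers of $n^{O(1)}$ bits, which takes $n^{O(1)}$ time~\cite[Section~3.3]{schrijver}. Thus the total time is $O(n^{4\tau+c})$ for an absolute integer constant $c\geq 0$. Since $4\tau=2(|A|+|B|)$, the theorem holds with $f(n)=n^{c+2}$.
\end{proof}

\section{Related Results}\label{sec:related}

\subsection{Edge Lengths}
Suppose that each edge has a length $\ell(e)\in\{0,1,\dots,L\}$, where $L\geq1$, and that we want to minimize the total length. Take $w(e):=2mn\,\ell(e)+\rho(e)$. These weights are positive, and the proof of Theorem~\ref{theo:main} applies with the degree bound $D:=2mn(nL+1)$. The running time becomes $n^{4\tau}(nL)^{O(1)}$.

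\subsection{Hafnian Modulo $2^k$ via Pfaffians}
Hirai and Namba use their hafnian algorithm~\cite[Theorem~2.1]{hn} for other packing problems as well. It too can be replaced by a closed formula, with crossings in the role of inversions.

Let $M$ be a symmetric $2r\times2r$ matrix over $\mathbb{Z}[x]$, and let $K$ be the skew-symmetric matrix that agrees with $M$ above the diagonal. A {\em crossing} is a set of two pairs $\{ij,pq\}$ with $i<p<j<q$. For a partition $\mu$ of $\{1,\dots,2r\}$ into pairs, let $C(\mu)$ be the set of crossings contained in $\mu$. The hafnian and the Pfaffian are given by
\[
\haf M=\sum_{\mu}\prod_{ij\in\mu}M_{ij},\qquad
\pf K=\sum_{\mu}(-1)^{|C(\mu)|}\prod_{ij\in\mu}M_{ij};
\]
see~\cite[Section~3.1.5]{ardila} for the latter. For a set $J$ of crossings, define a skew-symmetric matrix $K_J$ from $K$ as follows: for every pair $ij$ occurring in $J$, replace by zero all entries in rows and columns $i$ and $j$ other than $(i,j)$ and $(j,i)$.

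\begin{prop}\label{prop:haf}
$\haf M=\sum_{J}(-2)^{|J|}\pf K_J$, where $J$ runs over all sets of crossings.
\end{prop}

\begin{proof}
The term of $\mu$ in $\pf K_J$ is the same as in $\pf K$ if $J\subseteq C(\mu)$, and is zero otherwise. So the right-hand side counts $\prod_{ij\in\mu}M_{ij}$ with coefficient $(-1)^{|C(\mu)|}(1-2)^{|C(\mu)|}=1$.
\end{proof}

Modulo $2^k$, at most $(2r)^{4(k-1)}$ terms remain. The Pfaffian of an integer matrix is computable in NC, and hence in polynomial time~\cite{msv}. By interpolation, if the entries of $M$ have degree less than $N$ and coefficients reduced modulo $2^k$, then $\haf M$ modulo $2^k$ is computable in $(2rN)^{O(k)}$ time. This recovers~\cite[Theorem~2.1]{hn}. Since the Pfaffians can be evaluated simultaneously, the computation is also in NC for fixed $k$. Datta and Jaiswal~\cite{dj} noted that they could not extend their parallel algorithm for permanents to hafnians.

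\begin{thebibliography}{99}

\bibitem{ardila}
F. Ardila: Algebraic and geometric methods in enumerative combinatorics, arXiv:1409.2562, (2014).

\bibitem{twopaths}
A. Bj\"orklund and T. Husfeldt: Shortest two disjoint paths in polynomial time, {\it SIAM Journal on Computing} 48, (2019), 1698--1710. Preliminary version in ICALP 2014.

\bibitem{cubic}
A. Bj\"orklund and T. Husfeldt: Counting shortest two disjoint paths in cubic planar graphs with an NC algorithm, arXiv:1806.07586, (2018).

\bibitem{bhl}
A. Bj\"orklund, T. Husfeldt and I. Lyckberg: Computing the permanent modulo a prime power, {\it Information Processing Letters} 125, (2017), 20--25.

\bibitem{bkr}
M. Braverman, R. Kulkarni and S. Roy: Parity problems in planar graphs, {\it Electronic Colloquium on Computational Complexity}, TR07-035, (2007).

\bibitem{cd}
S. Chakraborty and S. Datta: A parallel algorithm for the odd two-face shortest $k$-disjoint path problem, arXiv:2503.16336, (2025).

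\bibitem{dj}
S. Datta and K. Jaiswal: Parallel polynomial permanent mod powers of 2 and shortest disjoint cycles, arXiv:2106.00714, (2021).

\bibitem{hn}
H. Hirai and H. Namba: Shortest $(A+B)$-path packing via hafnian, {\it Algorithmica} 80, (2018), 2478--2491. arXiv:1603.08073.

\bibitem{msv}
M. Mahajan, P. R. Subramanya and V. Vinay: The combinatorial approach yields an NC algorithm for computing Pfaffians, {\it Discrete Applied Mathematics} 143, (2004), 1--16.

\bibitem{mvv}
K. Mulmuley, U. V. Vazirani and V. V. Vazirani: Matching is as easy as matrix inversion, {\it Combinatorica} 7, (1987), 105--113.

\bibitem{ps}
P. Pant and R. Singh: Pfaffian recognition is in $\mathsf{coRP}$, arXiv:2610.29817, (2026).

\bibitem{schrijver}
A. Schrijver: {\it Theory of Linear and Integer Programming}, Wiley, Chichester, 1986.

\bibitem{valiant}
L. G. Valiant: The complexity of computing the permanent, {\it Theoretical Computer Science} 8, (1979), 189--201.

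\bibitem{zx}
J. Zhao and M. Xiao: Algorithms for minimum-sum disjoint paths in undirected graphs, arXiv:2612.20867, (2026).

\end{thebibliography}
\end{document}
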